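\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\Ii}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE \bf Asymptotic equivalence of ergodic diffusions and autoregressions to white noise at the optimal smoothness}\\[2ex]
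Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we determine how much smoothness is needed for two basic models of dependent data to be locally asymptotically equivalent, in Le Cam's sense, to Gaussian white noise. For the drift of a $d$-dimensional ergodic diffusion, equivalence holds for every H\"older index $\beta>\max\{d/2-1,0\}$, and it fails for $d\ge3$ and $\beta\le d/2-1$. This answers a question of Dalalyan and Rei\ss, whose sufficient condition grows like $1.21\,d$. For a $d$-dimensional nonlinear autoregression with $r$ lags and Gaussian innovations, the exact condition is $\beta>dr/2$. The earlier condition, for $d=r=1$, was $\beta>5/2$. Both equivalences follow from a general theorem which needs only a comparison of empirical and population norms on dyadic time windows.
\end{abstract}

\section{Introduction}\label{sec_intro}

Much of nonparametric theory is first developed in the Gaussian white noise model. Le Cam's notion of asymptotic equivalence justifies this practice: two equivalent experiments have the same asymptotic risks in all decision problems with bounded loss. For independent data the theory goes back to \cite{brownlow} and \cite{nussbaum}. Regression with a random design in dimension $D$ is equivalent to white noise when the smoothness exceeds $D/2$ (cf. \cite{bclz}, \cite{reiss}), and smoothness $1/2$ is not enough when $D=1$ (cf. \cite{brownzhang}).

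In this work, the design is generated by the observations themselves. We consider the stationary diffusion
\begin{equation}\label{model_diff}
 dX_t=b(X_t)\,dt+dW_t,\qquad t\in[0,T],
\end{equation}
and the stationary autoregression
\begin{equation}\label{model_ar}
 X_i=f(X_{i-1},\dots,X_{i-r})+\zeta_i,\qquad i=1,\dots,T,
\end{equation}
both with values in $\IR^d$. Here $W$ is a Brownian motion, the $\zeta_i$ are i.i.d.\ $N(0,I_d)$, and $b$ and $f$ are unknown and of H\"older smoothness $\beta$. As is customary for these models, the parameter ranges over a shrinking neighbourhood of a known function, large enough to contain the error of a rate-optimal estimator.

For \eqref{model_diff} with $d=1$, Dalalyan and Rei\ss\ \cite{dr1} proved equivalence for $\beta>1/2$; see \cite{delattre} for the null recurrent case. For $d\ge2$ and gradients of strongly convex potentials, they obtained in \cite{dr2} the condition
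\begin{equation}\label{dr_condition}
 \beta>\tfrac12\big(d-1+\sqrt{2(d-1)^2-1}\big),
\end{equation}
and they left open whether equivalence fails for smaller $\beta$. For \eqref{model_ar} with $d=r=1$, Grama and Neumann \cite{gramaneumann} proved equivalence for $\beta>5/2$, allowing also non-Gaussian innovations. We know of no improvement of these conditions. The difficulty is that the proofs for random design regression condition on the design, and in \eqref{model_diff} and \eqref{model_ar} the design determines the noise.

Our starting point is the analysis of least squares forecasts by Phandoidaen and Richter \cite{pr}. They split the empirical risk into a martingale and an empirical squared norm. They then show by blocking that this norm is comparable to its expectation, at a price which depends on the size of the function class. With Gaussian noise, the same two terms form the log-likelihood. We show that a comparison of this type, made along nested function classes and on dyadic time windows, identifies the whole experiment and not only the risk of one estimator.

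We make the following contributions. First, we prove a general equivalence theorem for adapted designs. The proof modifies the drift from one time window to the next, so that the accumulated Fisher information becomes exactly deterministic. The modified experiment is then exactly Gaussian. Second, we deduce equivalence for $\beta>\max\{d/2-1,0\}$ in \eqref{model_diff}, without a gradient or convexity assumption, and for $\beta>dr/2$ in \eqref{model_ar}. Third, we show that neither threshold can be lowered or attained. In particular, a diffusion requires less smoothness than a regression in the same dimension.

Section \ref{sec_model} introduces the experiments. Section \ref{sec_theory} contains the dependence conditions and the results for the two models. The general theorem, which does not refer to mixing, is stated in Section \ref{sec_general}. Section \ref{sec_lower} gives the lower bounds and Section \ref{sec_conclusion} concludes. The remaining proofs are collected in Sections \ref{sec_app1} and \ref{sec_app2}.

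We close with some notation. The Euclidean norm is $|\cdot|$, and $\|h\|_\infty:=\sup_x|h(x)|$. We put $A:=[0,1]^D$ and extend functions on $A$ by zero. For a probability density $\mu$ on $\IR^D$, which is fixed below, $\|g\|^2:=\int_A|g|^2\mu$ and $\langle\cdot,\cdot\rangle$ is the corresponding inner product. The total variation distance is $\|P-Q\|_\TV:=\sup_B|P(B)-Q(B)|$. Constants $c,C>0$ may change from line to line and depend neither on $T$ nor on the unknown parameter. We write $x\lesssim y$ for $x\le Cy$. All limits are taken as $T\to\infty$.

\section{Models and the Gaussian experiment}\label{sec_model}

\subsection{Le Cam distance}

For experiments $\sE=(\IP_h)_{h\in\sH}$ and $\sG=(\IQ_h)_{h\in\sH}$, the deficiency of $\sE$ with respect to $\sG$ is $\inf_K\sup_h\|K\IP_h-\IQ_h\|_\TV$, where $K$ runs over Markov kernels. The Le Cam distance $\Delta(\sE,\sG)$ is the larger of the two deficiencies. We use three standard facts (cf. \cite{lecamyang}).
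\begin{itemize}
\item[(a)] If the sample spaces coincide, then $\Delta(\sE,\sG)\le\sup_h\|\IP_h-\IQ_h\|_\TV$.
\item[(b)] If the likelihood processes of $\sE$ and $\sG$ have the same law under the respective dominating probability measures, then $\Delta(\sE,\sG)=0$.
\item[(c)] For any prior and any gain function with values in $[-1,1]$, the optimal expected gains in $\sE$ and $\sG$ differ by at most $2\Delta(\sE,\sG)$.
\end{itemize}
Our limit experiment is $\sG_T=(\IQ_h)_{h\in\sH_T}$, where $\IQ_h$ is the law of
\begin{equation}\label{white_noise}
 dU(x)=h(x)\sqrt{\mu(x)}\,dx+T^{-1/2}dB(x),\qquad x\in A,
\end{equation}
and $B$ is an $\IR^d$-valued Brownian sheet.

\subsection{Smoothness assumptions and the two models}

Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta>0$. We write $C^\beta(L)$ for the set of $h:A\to\IR^d$ whose partial derivatives up to order $\lfloor\beta\rfloor$ are bounded by $L$, and whose derivatives of order $\lfloor\beta\rfloor$ are H\"older continuous with exponent $\beta-\lfloor\beta\rfloor$ and constant $L$.

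\begin{assum}[Neighbourhoods]\label{ass_nbhd}
The constants $\beta,L>0$ are fixed, $T^{-1/2}\le\eps_T\le T^{-c}$ for some $c>0$, and
\[
 \sH_T\subset\sH(\eps_T):=\{h\in C^\beta(L):\|h\|_\infty\le\eps_T\}.
\]
\end{assum}

\begin{ex}[Diffusion]\label{ex_diff}
Let $D=d$ and let $b_0:\IR^d\to\IR^d$ be measurable with
\begin{equation}\label{drift_cond}
 |b_0(x)|\le M(1+|x|),\qquad b_0(x)\cdot x\le M-|x|^2/M
\end{equation}
for some $M>0$. For $h\in\sH(\eps_T)$, equation \eqref{model_diff} with $b=b_0+h$ has a weak solution which is unique in law. It has a unique invariant law (cf. Section \ref{sec_app2}), with a continuous and strictly positive density $\mu_h$ (cf. \cite{bkr}). Put $\mu:=\mu_0$. Following \cite{dr2}, we localize both the drift and the invariant density: for $T^{-1/2}\le\eta_T\le1$,
\[
 \sH_T:=\{h\in\sH(\eps_T):|\mu_h-\mu|\le\eta_T\mu\text{ on }A\}.
\]
The experiment $\sE_T^{diff}$ consists of observing the stationary path $(X_t)_{t\le T}$. The drifts considered in \cite{dr2} satisfy \eqref{drift_cond}.
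\end{ex}

\begin{ex}[Autoregression]\label{ex_ar}
Let $D=dr$, let $T$ be an integer and write $\IX_i:=(X_i,\dots,X_{i-r+1})$. Let $f_0:\IR^D\to\IR^d$ be measurable with $\|f_0\|_\infty\le M$. Let $\mu_h$ be the stationary density of $\IX_i$ under $f=f_0+h$, and put $\mu:=\mu_0$ and $\sH_T:=\sH(\eps_T)$. The experiment $\sE_T^{ar}$ consists of observing the stationary sample $\IX_0,X_1,\dots,X_T$.
\end{ex}

\subsection{A common form}

Both examples are regressions on an adapted design in the following sense.

\begin{assum}[Adapted design]\label{ass_design}
The experiment $\sE_T=(\IP_h)_{h\in\sH_T}$ is defined on a filtered standard Borel space with a probability measure $\IP_0$. Under $\IP_0$, $Y$ is a $d$-dimensional $(\sF_t)$-Brownian motion, and $Z$ is a progressively measurable process in $\IR^D$. The parameters are bounded functions $h:A\to\IR^d$, and the following holds.
\begin{itemize}
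\item[(i)] There are $\sF_0$-measurable densities $w_h$ with $\sup_h\IE_0|w_h-1|\to0$ such that
\begin{equation}\label{likelihood}
 \frac{d\IP_h}{d\IP_0}=w_h\exp\Big(\int_0^Th(Z_t)\cdot dY_t-\frac12\int_0^T|h(Z_t)|^2dt\Big).
\end{equation}
\item[(ii)] There is a probability density $\mu$, bounded away from $0$ and $\infty$ on $A$, such that under $\IP_h$ every $Z_t$ has a density $\mu_h$ with $|\mu_h-\mu|\le\eta_T\mu$ on $A$.
\end{itemize}
\end{assum}

By Girsanov's theorem, $W_t:=Y_t-\int_0^th(Z_u)du$ is a Brownian motion under $\IP_h$. In Example \ref{ex_diff} we take $Z=X$, $Y_t=X_t-X_0-\int_0^tb_0(X_u)du$ and $w_h=(\mu_h/\mu)(X_0)$.

In Example \ref{ex_ar}, let $Y$ be a Brownian motion independent of $\IX_0\sim\mu$ under $\IP_0$. Put $X_i=f_0(\IX_{i-1})+Y_i-Y_{i-1}$, $Z_t=\IX_{i-1}$ for $t\in[i-1,i)$, and $w_h=(\mu_h/\mu)(\IX_0)$. Then \eqref{likelihood} is exactly the likelihood ratio of $\sE_T^{ar}$. By (b), observing all of $Y$ does not change the experiment.

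\section{Theoretical results under dependence}\label{sec_theory}

\subsection{Mixing and occupation times}

Let $\beta^{mix}(t)$ be the supremum over $s$ of the absolute regularity coefficient between $\sigma(Z_u:u\le s)$ and $\sigma(Z_u:u\ge s+t)$ under $\IP_h$. Besides mixing, we need to know how long the design stays in a small cube.

\begin{assum}[Dependence]\label{ass_dep}
There is $\kappa\in(0,D]$ such that, uniformly in $T$ and $h\in\sH_T$,
\begin{itemize}
\item[(i)] $\beta^{mix}(t)\le Ce^{-t/C}$;
\item[(ii)] for every dyadic cube $Q\subset A$ of side $\ell$ and all integers $0\le k<T$, $i\ge1$,
\[
 \IE_h\Big(\int_k^{(k+1)\wedge T}\Ii_Q(Z_t)\,dt\Big)^i\le i!\,C\ell^D\,(C\ell^{D-\kappa})^{i-1}.
\]
\end{itemize}
\end{assum}

A visit to a cube of side $\ell$ thus lasts a time of order $\ell^{D-\kappa}$. The number $\kappa$ will play the role which the dimension plays in regression. For our examples it is given by the next lemma.

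\begin{lem}[Special cases]\label{lem_special}
Let Assumption \ref{ass_nbhd} hold.
\begin{enumerate}
\item Example \ref{ex_diff} satisfies Assumptions \ref{ass_design} and \ref{ass_dep}, with $\kappa=d-2$ if $d\ge3$ and with every $\kappa\in(0,1)$ if $d\le2$.
\item Example \ref{ex_ar} satisfies Assumptions \ref{ass_design} and \ref{ass_dep} with $\kappa=dr$ and $\eta_T=C\eps_T$.
\end{enumerate}
\end{lem}

\subsection{Comparison of norms}

We divide the observation period into windows which shrink geometrically towards its end. With $S:=\lceil\log_2T\rceil$ and $T_s:=2^{-s}T$, let
\[
 I_s:=(T-2T_s,\,T-T_s]\quad(1\le s<S),\qquad I_S:=(T-2T_S,\,T].
\]
Given function spaces $V_0\subset V_1\subset\dots$ and numbers $m_0\le m_1\le\dots$, let $\Omega_T$ be the event that
\begin{equation}\label{norm_comparison}
 \Big|\frac1{T_s}\int_{I_s}|g(Z_t)|^2dt-\|g\|^2\Big|\le\Big(\eta_T+\sqrt{\frac{m_j}{T_s}}\Big)\|g\|^2
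\end{equation}
for all $s<S$, all $j$ with $m_j\le T_s$ and all $g\in V_j$.

\begin{lem}\label{lem_norms}
Let Assumptions \ref{ass_design} and \ref{ass_dep} hold. Let $V_j$ consist of the functions $A\to\IR^d$ which are polynomials of degree at most $\lfloor\beta\rfloor$ on each dyadic cube of side $2^{-j}$. If $m_j=C(\log T)^42^{j\kappa}$ with $C$ large enough, then $\inf_h\IP_h(\Omega_T)\to1$.
\end{lem}

\subsection{Theoretical results}

\begin{thm}[Mixing designs]\label{thm_mixing}
Suppose that Assumptions \ref{ass_nbhd}, \ref{ass_design} and \ref{ass_dep} hold. If $\beta>\kappa/2$ and $\sqrt T\,\eps_T\eta_T\log T\to0$, then $\Delta(\sE_T,\sG_T)\to0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_mixing}]
We apply Theorem \ref{thm_general} with $V_j$ and $m_j$ from Lemma \ref{lem_norms}. By Taylor's formula, Assumption \ref{ass_general}(i) holds with $a_j=\min\{\eps_T,C2^{-j\beta}\}$. Splitting the sums at $2^{-j\beta}\approx\eps_T$ and using $\beta>\kappa/2$, we obtain
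\[
 \sum_j\sqrt{m_j}\,a_j\lesssim(\log T)^2\,\eps_T^{1-\kappa/(2\beta)},\qquad \sum_ja_j\lesssim\eps_T\log T.
\]
The first bound decays polynomially in $T$. Since $\sqrt T\eps_T\ge1$, we also have $\eta_T\log T\to0$. Thus \eqref{general_cond} holds.
\end{proof}

\begin{thm}[Diffusions]\label{thm_diff}
Consider Example \ref{ex_diff} under Assumption \ref{ass_nbhd}.
\begin{enumerate}
\item If $\beta>\max\{d/2-1,0\}$ and $\sqrt T\,\eps_T\eta_T\log T\to0$, then $\Delta(\sE_T^{diff},\sG_T)\to0$.
\item If $d\ge3$, $\beta\le d/2-1$ and $b_0$ is the gradient of a $C^1$ function, then $\liminf\Delta(\sE_T^{diff},\sG_T)>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Autoregressions]\label{thm_ar}
Consider Example \ref{ex_ar} under Assumption \ref{ass_nbhd}.
\begin{enumerate}
\item If $\beta>dr/2$ and $\sqrt T\,\eps_T^2\log T\to0$, then $\Delta(\sE_T^{ar},\sG_T)\to0$.
\item If $\beta\le dr/2$, then $\liminf\Delta(\sE_T^{ar},\sG_T)>0$.
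\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm_diff} and \ref{thm_ar}]
The first assertions follow from Theorem \ref{thm_mixing} and Lemma \ref{lem_special}. For diffusions with $d\le2$ we choose $\kappa<\min\{1,2\beta\}$. The second assertions are Proposition \ref{prop_lower}.
\end{proof}

We now insert the radii which correspond to the usual rates for estimating the unknown function and, for diffusions, the invariant density.

\begin{cor}\label{cor_radii}
For any fixed $k\ge0$ and large $T$, let
\[
 \eps_T=T^{-\frac{\beta}{2\beta+D}}(\log T)^k,\qquad\text{and for diffusions}\quad \eta_T=\max\big\{T^{-\frac{\beta+1}{2\beta+d}},T^{-\frac12}\big\}(\log T)^k.
\]
Then $\sE_T^{ar}$ is asymptotically equivalent to $\sG_T$ if and only if $\beta>dr/2$. The experiment $\sE_T^{diff}$ is asymptotically equivalent to $\sG_T$ if $\beta>\max\{d/2-1,0\}$, and for gradient $b_0$ only in this case.
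\end{cor}

\begin{proof}[Proof of Corollary \ref{cor_radii}]
We ignore logarithmic factors. For autoregressions, $\sqrt T\eps_T^2=T^{(D-2\beta)/(4\beta+2D)}$. For diffusions, $\sqrt T\eps_T\eta_T=T^{(d-2-2\beta)/(4\beta+2d)}$ if $d\ge2$, and $\sqrt T\eps_T\eta_T=\eps_T$ if $d=1$. These exponents are negative under the stated conditions.
\end{proof}

For diffusions, the thresholds compare as follows.
\begin{center}
\begin{tabular}{l|ccccc}
dimension $d$ & 1 & 2 & 3 & 4 & 10\\ \hline
sufficient condition in \cite{dr1}, \cite{dr2} & 0.5 & 1 & 2.32 & 3.56 & 10.84\\
threshold in Corollary \ref{cor_radii} & 0 & 0 & 0.5 & 1 & 4
\end{tabular}
\end{center}

\begin{rem}
\begin{enumerate}
\item The equivalences are uniform over all centres $b_0$ or $f_0$ which share the constant $M$ and the bounds for $\mu$ on $A$. They pass to every subset of $\sH_T$, and hence to the drift classes of \cite{dr2}.
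\item Theorem \ref{thm_mixing} also applies to regression with an i.i.d.\ design of density $\mu$, with $\kappa=D$ and $\eta_T=0$. Under the conditions of Theorem \ref{thm_ar}(1), the autoregression is therefore equivalent to this regression as well, which is the form of the statement in \cite{gramaneumann}.
\end{enumerate}
\end{rem}

\section{Equivalence for general adapted designs}\label{sec_general}

In this section we assume neither H\"older smoothness nor mixing. Let $V_0\subset V_1\subset\dots$ be finite-dimensional spaces of bounded measurable functions $A\to\IR^d$ on which $\|\cdot\|$ is a norm. Let $\Pi_j$ be the orthogonal projection onto $V_j$, with $V_{-1}:=\{0\}$. The spaces and the numbers $a_j,m_j$ below may depend on $T$.

\begin{assum}\label{ass_general}
There are numbers $a_j\ge0$ and $1\le m_0\le m_1\le\dots\to\infty$ such that
\begin{itemize}
\item[(i)] $\|h-\Pi_{j-1}h\|\le a_j$ for all $h\in\sH_T$ and $j\ge0$;
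\item[(ii)] the event $\Omega_T$ defined by \eqref{norm_comparison} satisfies $\inf_h\IP_h(\Omega_T)\to1$.
\end{itemize}
\end{assum}

The following theorem is proven in Section \ref{sec_app1}.

\begin{thm}\label{thm_general}
Let Assumptions \ref{ass_design} and \ref{ass_general} hold. If
\begin{equation}\label{general_cond}
 (\log T)^{3/2}\sum_{j\ge0}\sqrt{m_j}\,a_j\to0\qquad\text{and}\qquad\eta_T\Big(\log T+\sqrt T\sum_{j\ge0}a_j\Big)\to0,
\end{equation}
then $\Delta(\sE_T,\sG_T)\to0$.
\end{thm}

We add some comments on the proof and on its predecessors.

\begin{rem}
\begin{enumerate}
\item A continuous martingale with deterministic total quadratic variation has a Gaussian terminal value. This underlies sampling until the information reaches a fixed level (cf. \cite{laisiegmund}) and the time change in \cite{dr1}. If the information fluctuates by a relative amount $\delta$, then filling the gap at the end costs about $T\|h\|^2\delta$. We instead compensate the fluctuation of one window by slightly changing the drift in the following windows, which costs about $T\|h\|^2\delta^2$.
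\item The compensation uses triangular matrices. As a result, the large coarse part of $h$ is never multiplied by the large fluctuations at fine scales. This device comes from the ordered Gram--Schmidt procedure of Rei\ss\ \cite{reiss}, where the whole design is known in advance. Here it is applied sequentially.
\item Predictable corrections for adaptive designs also appear in online debiasing (cf. \cite{deshpande}). There they modify an estimator, whereas we modify the likelihood.
\end{enumerate}
\end{rem}

\section{Lower bounds}\label{sec_lower}

We use a sign-guessing problem in the spirit of \cite{brownzhang}. On a sufficiently fine grid, the design misses most cubes, whereas white noise carries a little information about each of them.

\begin{prop}\label{prop_lower}
Let Assumption \ref{ass_nbhd} hold. Consider either Example \ref{ex_ar} with $\kappa=D$, or Example \ref{ex_diff} with $d\ge3$, $\kappa=d-2$ and $b_0$ the gradient of a $C^1$ function. If $\beta\le\kappa/2$, then $\liminf\Delta(\sE_T,\sG_T)>0$.
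\end{prop}

\begin{proof}[Proof of Proposition \ref{prop_lower}]
\emph{The prior.} Let $\lambda,c_0\in(0,1]$ be constants to be chosen, and put $1/\ell:=\lceil(T/\lambda)^{1/\kappa}\rceil$. Divide $A$ into $m=\ell^{-D}$ cubes $Q_k$ with lower corners $x_k$. Fix a smooth nonzero $\psi:\IR^D\to\IR^d$ with compact support in $(0,1)^D$ and $|\psi|\le1$. In the diffusion case take $\psi=\nabla\varphi$, where $\varphi$ also has compact support in $(0,1)^D$. Define
\[
 \psi_k(x):=\psi\big((x-x_k)/\ell\big),\qquad h_\sigma:=a\sum_{k=1}^m\sigma_k\psi_k,\qquad a:=\sqrt{c_0/T},
\]
where $\sigma$ is uniform on $\{-1,1\}^m$.

We have $\|h_\sigma\|_\infty\le\eps_T$, and the H\"older norm of $h_\sigma$ is at most $Ca\ell^{-\beta}\le Ca\ell^{-\kappa/2}\le C\sqrt{c_0/\lambda}$. Hence $h_\sigma\in\sH(\eps_T)$ once $c_0$ is small compared with $\lambda$. In the diffusion case $h_\sigma=\nabla\Phi$ with $\|\Phi\|_\infty\lesssim a\ell$, and $\mu_{h_\sigma}$ is proportional to $\mu e^{2\Phi}$. As $a\ell=o(T^{-1/2})$, we get $h_\sigma\in\sH_T$ for large $T$.

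An action is a vector $\hat\sigma\in\{-1,1\}^m$, and its gain is $\tanh(m^{-1/2}\sum_k\hat\sigma_k\sigma_k)$.

\emph{White noise.} Let $\hat\sigma_k$ be the sign of $\int\sqrt\mu\,\psi_k\cdot dU$. The products $\hat\sigma_k\sigma_k$ are independent, with means $\IP(|N|\le\sqrt{c_0}\|\psi_k\|)\ge c_1\sqrt{c_0/m}$, where $N\sim N(0,1)$. By monotonicity and the central limit theorem, the lower limit of the expected gain is at least
\begin{equation}\label{gain_wn}
 \IE\tanh(N+c_1\sqrt{c_0})\ge c_2\sqrt{c_0}.
\end{equation}
The constants $c_1,c_2>0$ depend only on $\psi$ and $\mu$.

\emph{Dependent data.} Replacing $w_h$ by $1$ changes all expected gains by $o(1)$. The $\psi_k$ have disjoint supports, so by \eqref{likelihood} the signs are then independent given the data, with means
\[
 t_k=\tanh\Big(a\int_0^T\psi_k(Z_t)\cdot dY_t\Big).
\]
Given the data, couple them with independent fair signs $\sigma_k'$ such that $|\sigma_k-\sigma_k'|$ has conditional mean $|t_k|$. Since $\tanh$ is odd and $1$-Lipschitz, every decision rule has expected gain at most $m^{-1/2}\sum_k\IE|t_k|$. Moreover,
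\[
 |t_k|\le a\Big|\int_0^T\psi_k(Z_t)\cdot dW_t\Big|+a^2\int_0^T|\psi_k(Z_t)|^2dt,
\]
and the stochastic integral vanishes unless $Z$ visits $Q_k$. Let $\nu$ be the number of visited cubes. The Cauchy--Schwarz inequality and $\sum_k|\psi_k|^2\le1$ bound the expected gain by
\begin{equation}\label{gain_dep}
 \sqrt{c_0\,\IE\nu/m}+c_0/\sqrt m.
\end{equation}

We claim that $\IE\nu\le C_1T\ell^{\kappa-D}$, with $C_1$ independent of $\lambda$ and $c_0$. For the autoregression this is clear, since $\nu\le T+1$. For the diffusion, extend the path to time $T+1$. The drift is bounded near $A$. So after first hitting $Q_k$, the path stays in the concentric cube of side $3\ell$ for a time $c\ell^2$ with conditional probability at least $1/2$. Each point lies in at most $4^d$ of these larger cubes. Therefore $\frac c2\ell^2\,\IE\nu\le4^d(T+1)$, which proves the claim.

It follows that $\IE\nu/m\le C_1\lambda$. Choose first $\lambda$ with $\sqrt{C_1\lambda}\le c_2/2$, and then $c_0$. By \eqref{gain_wn} and \eqref{gain_dep}, the optimal gains differ asymptotically by at least $c_2\sqrt{c_0}/2$. The assertion follows from (c).
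\end{proof}

\begin{rem}
For diffusions with $d\ge4$, the Jacobian of $h_\sigma$ is of order $a/\ell\lesssim\sqrt{c_0/\lambda}$, which can be made as small as we like. The counterexample can then be kept among strongly convex potentials, as in \cite{dr2}. For $d=3$ it uses the larger class \eqref{drift_cond}.
\end{rem}

\section{Conclusion}\label{sec_conclusion}

We have found the exact smoothness thresholds for the local asymptotic equivalence of ergodic diffusions and Gaussian autoregressions to white noise. In both models the threshold is $\kappa/2$, where a path of length $T$ explores the state space down to the scale $T^{-1/\kappa}$. For diffusions in dimensions one and two, every positive smoothness suffices. Apart from the law of the initial value, the dependence of the data enters the equivalence proof only through a comparison of empirical and population norms, of the kind used for oracle inequalities.

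Two limitations remain. Like the main results of \cite{dr2} and \cite{gramaneumann}, ours are local, and we have not constructed a Gaussian experiment for a global parameter set. Moreover, our argument uses the Gaussian form of the likelihood. It does not improve the condition of \cite{gramaneumann} for non-Gaussian innovations.

\section{Appendix: Proofs of Section \ref{sec_general}}\label{sec_app1}

\subsection{A triangular square root}

\begin{lem}\label{lem_triangular}
Let $\{0\}=V_{-1}\subset V_0\subset\dots\subset V_k$ be Euclidean spaces and let $M$ be symmetric and positive definite on $V_k$. There is a linear map $U$ on $V_k$, depending continuously on $M$, such that
\[
 UV_j\subset V_j\ \text{ for all }j,\qquad\|Ug\|^2=\langle Mg,g\rangle\ \text{ for all }g\in V_k.
\]
If $|\langle(M-I)g,g\rangle|\le\delta\|g\|^2$ on $V_j$ for some $\delta\le1/2$, then $\|Uv-v\|\le4\delta\|v\|$ for all $v\in V_j\ominus V_{j-1}$.
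\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_triangular}]
Write $\|g\|_M^2:=\langle Mg,g\rangle$, and let $\pi_j$ be the projection onto $V_{j-1}$ which is orthogonal for $\|\cdot\|_M$. Define a positive definite operator $R_j$ on $V_j\ominus V_{j-1}$ by $\langle R_jv,v\rangle=\|v-\pi_jv\|_M^2$. Inductively in $j$, put
\[
 U(w+v):=U(w+\pi_jv)+R_j^{1/2}v,\qquad w\in V_{j-1},\ v\in V_j\ominus V_{j-1}.
\]
The two summands are orthogonal, so
\[
 \|U(w+v)\|^2=\|w+\pi_jv\|_M^2+\|v-\pi_jv\|_M^2=\|w+v\|_M^2.
\]

Now assume the bound on $V_j$. For $w$ and $v$ as above,
\[
 |\langle Mv,w\rangle|=|\langle(M-I)v,w\rangle|\le\delta\|v\|\|w\|\le\sqrt2\,\delta\|v\|\|w\|_M.
\]
Thus $\|U\pi_jv\|=\|\pi_jv\|_M\le\sqrt2\,\delta\|v\|$. Since $\langle R_jv,v\rangle=\|v\|_M^2-\|\pi_jv\|_M^2$, the spectrum of $R_j$ lies in $[1-2\delta,1+\delta]$. Hence $\|R_j^{1/2}v-v\|\le2\delta\|v\|$. Adding the two bounds gives the result.
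\end{proof}

\subsection{Proof of the general theorem}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Put $\rho:=\sum_j\sqrt{m_j}a_j$ and $\alpha:=\sum_ja_j$. By \eqref{general_cond}, we may assume $\eta_T\le1/(4S)$. Let $j(s)$ be the largest $j\ge0$ with $16S^2m_j\le T_s$, and $j(s):=-1$ if there is none. Then $j(s)$ is nonincreasing, and $j(S)=-1$ because $T_S\le1$. By maximality of $j(s)$,
\begin{equation}\label{retire}
 T_s\,a_{j(s)+1}^2\le16S^2m_{j(s)+1}a_{j(s)+1}^2\le16S^2\rho^2.
\end{equation}
We abbreviate $V:=V_{j(1)}$ and $\Pi:=\Pi_{j(1)}$.

\emph{Step 1: A modified drift with deterministic information.} Let $s<S$. For $t\in I_s$, consider the quadratic form
\[
 g\mapsto\frac1{T_s}\int_{I_s\cap(0,t]}|g(Z_u)|^2du\qquad\text{on }V_{j(s)}.
\]
It is continuous and increasing in $t$. Let $\tau_s$ be the first time at which its largest eigenvalue equals $3/2$, or the right endpoint of $I_s$ if this does not happen. Let $G_s$ be the symmetric operator which represents the form at time $\tau_s$. Then $M_s:=2I-G_s$ has spectrum in $[1/2,2]$. Let $U_s$ be its square root from Lemma \ref{lem_triangular}. None of these objects depends on $h$.

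Define recursively
\begin{equation}\label{recursion}
 g_1:=\Pi h,\qquad g_{s+1}:=\Pi_{j(s+1)}U_sg_s,\qquad r_s:=U_sg_s-g_{s+1}.
\end{equation}
Then $g_s\in V_{j(s)}$ is known at the left endpoint of $I_s$, and $g_S=0$. Both $g_s$ and $r_s$ are linear in $\Pi h$. The modified drift is the bounded progressively measurable process
\[
 \tilde h_t:=g_s(Z_t)\Ii_{\{t\le\tau_s\}}\quad(t\in I_s,\ s<S),\qquad\tilde h_t:=0\quad(t\in I_S).
\]
By the definition of $U_s$ and the orthogonality of $g_{s+1}$ and $r_s$,
\[
 2T_s\|g_s\|^2-\int_{I_s}|\tilde h_t|^2dt=T_s\langle M_sg_s,g_s\rangle=T_s\|U_sg_s\|^2=2T_{s+1}\|g_{s+1}\|^2+T_s\|r_s\|^2.
\]
Summation over $s<S$ gives the pathwise identity
\begin{equation}\label{budget}
 \int_0^T|\tilde h_t|^2dt+\sum_{s<S}T_s\|r_s\|^2=T\|\Pi h\|^2.
\end{equation}

\emph{Step 2: An exactly Gaussian experiment.} We extend the sample space by standard Gaussian vectors $N_1,\dots,N_{S-1}$ in $V$, independent of each other and of the data. This does not change the experiment, and we keep the notation $\IP_h$. Put
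\[
 \Gamma(h):=\int_0^T\tilde h_t\cdot dY_t+\sum_{s<S}\sqrt{T_s}\,\langle r_s,N_s\rangle.
\]
By linearity, $\Gamma(h)=\langle\Pi h,\Xi\rangle$ for a random vector $\Xi$ in $V$ which does not depend on $h$. The construction makes sense for every $h\in V$. Integrating out the $N_s$ and using \eqref{budget}, we find
\[
 \IE_0e^{\mathrm i\Gamma(h)}=e^{-T\|\Pi h\|^2/2}\;\IE_0\exp\Big(\mathrm i\int_0^T\tilde h_t\cdot dY_t+\frac12\int_0^T|\tilde h_t|^2dt\Big)=e^{-T\|\Pi h\|^2/2}.
\]
The last expectation is that of a bounded exponential martingale. Hence $\Xi\sim N(0,TI_V)$ under $\IP_0$, and
\[
 d\tilde\IP_h:=\exp\big(\langle\Pi h,\Xi\rangle-\tfrac T2\|\Pi h\|^2\big)\,d\IP_0
\]
defines probability measures. By (b), the experiment $(\tilde\IP_h)_h$ is equivalent to $(\IQ_{\Pi h})_h$. By \eqref{retire},
\[
 \|\IQ_h-\IQ_{\Pi h}\|_\TV\le\sqrt T\,\|h-\Pi h\|\le\sqrt{32}\,S\rho\to0.
\]
By (a), it remains to show that $\sup_h\|\IP_h-\tilde\IP_h\|_\TV\to0$.

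\emph{Step 3: The cost of the modification.} We show that
\[
 K_h:=\int_0^T|\tilde h_t-h(Z_t)|^2dt+\sum_{s<S}T_s\|r_s\|^2
\]
tends to zero in $\IP_h$-probability, uniformly in $h$. We work on $\Omega_T$. For $j\le j(s)$ we have
\[
 \delta_{j,s}:=\eta_T+\sqrt{m_j/T_s}\le1/(2S).
\]
So by \eqref{norm_comparison} there is no early stopping, and $|\langle(M_s-I)g,g\rangle|\le\delta_{j,s}\|g\|^2$ on $V_j$. In particular, the operator norms satisfy
\[
 \prod_{s<S}\max\{1,\|U_s\|\}\le\big(1+\tfrac1{2S}\big)^{S/2}\le2.
\]

Since $U_s$ maps $V_{j-1}$ into itself, $\|(I-\Pi_{j-1})U_sg\|\le\|U_s\|\,\|(I-\Pi_{j-1})g\|$ for $g\in V_{j(s)}$. The projections in \eqref{recursion} commute with $\Pi_{j-1}$ and do not increase norms. By induction and Assumption \ref{ass_general}(i),
\begin{equation}\label{tails}
 \|(I-\Pi_{j-1})g_s\|\le2a_j,\qquad\|(I-\Pi_{j-1})U_sg_s\|\le2a_j\qquad(j\ge0,\ s<S).
\end{equation}
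The second bound with $j=j(s+1)+1$ gives $\|r_s\|\le2a_{j(s+1)+1}$. With \eqref{retire} and $T_s=2T_{s+1}$,
\begin{equation}\label{cost1}
 \sum_{s<S}T_s\|r_s\|^2\le128\,S^3\rho^2.
\end{equation}

Next, let $e_s:=\|g_s-\Pi_{j(s)}h\|$, so that $e_1=0$. We have
\[
 g_{s+1}-\Pi_{j(s+1)}h=\Pi_{j(s+1)}\big\{(U_s-I)g_s+g_s-\Pi_{j(s)}h\big\}.
\]
Decompose $g_s$ into its components in the spaces $V_j\ominus V_{j-1}$. By \eqref{tails}, these have norms at most $2a_j$. Lemma \ref{lem_triangular} yields
\[
 e_{s+1}\le e_s+8\sum_{j\le j(s)}\delta_{j,s}a_j\le e_s+8\eta_T\alpha+8\rho\,T_s^{-1/2}.
\]
As $T_s^{-1/2}$ grows geometrically, $e_s\le8s\,\eta_T\alpha+20\rho\,T_s^{-1/2}$. Applying \eqref{norm_comparison} to $g_s-\Pi_{j(s)}h\in V_{j(s)}$, we obtain
\begin{equation}\label{cost2}
 \sum_{s\le S}\int_{I_s}|(g_s-\Pi_{j(s)}h)(Z_t)|^2dt\le\frac32\sum_{s<S}T_se_s^2\lesssim T\eta_T^2\alpha^2+S\rho^2.
\end{equation}

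Finally, the functions $h-\Pi_{j(s)}h$ are deterministic. Assumption \ref{ass_design}(ii), $|I_s|\le2T_s$ and \eqref{retire} give
\begin{equation}\label{cost3}
 \IE_h\sum_{s\le S}\int_{I_s}|(h-\Pi_{j(s)}h)(Z_t)|^2dt\le4\sum_{s\le S}T_sa_{j(s)+1}^2\le64\,S^3\rho^2.
\end{equation}
On $\Omega_T$, $K_h$ is at most twice the sum of the random quantities in \eqref{cost1}, \eqref{cost2} and \eqref{cost3}. The claim follows from \eqref{general_cond}, Assumption \ref{ass_general}(ii) and Markov's inequality.

\emph{Step 4: Total variation.} Insert $dY_t=h(Z_t)dt+dW_t$ and \eqref{budget} into the two densities. This gives, $\IP_h$-almost surely,
\[
 \log\frac{d\tilde\IP_h}{d\IP_h}=\int_0^T\big(\tilde h_t-h(Z_t)\big)\cdot dW_t+\sum_{s<S}\sqrt{T_s}\,\langle r_s,N_s\rangle-\frac12K_h-\log w_h.
\]
The first term is a martingale with quadratic variation at most $K_h$. Given the data, the second is a centred Gaussian with variance at most $K_h$. By stopping and Chebyshev's inequality, each of them exceeds $x>0$ in absolute value with probability at most $x+\IP_h(K_h>x^3)$. Moreover,
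\[
 \IP_h(|w_h-1|>x)\le(1+1/x)\,\IE_0|w_h-1|.
\]
So the likelihood ratio tends to one in $\IP_h$-probability, uniformly in $h$. Consequently,
\[
 \sup_h\|\IP_h-\tilde\IP_h\|_\TV=\sup_h\IE_h\big(1-d\tilde\IP_h/d\IP_h\big)_+\to0.\qedhere
\]
\end{proof}

\section{Appendix: Proofs of Section \ref{sec_theory}}\label{sec_app2}

\subsection{Comparison of norms under mixing}

As in \cite{pr}, we combine a coupling with Bernstein's inequality. We use these in the following forms.
\begin{itemize}
\item \emph{Berbee's lemma} \cite{berbee}. Suppose that each of finitely many real random variables has absolute regularity coefficient at most $\gamma$ with respect to its predecessors. Then they can be coupled with independent variables having the same marginal laws, each of which differs from the original with probability at most $\gamma$.
\item \emph{Bernstein's inequality} \cite[Theorem 2.10]{blm}. Let the $\xi_k$ be independent with $\sum_k\IE|\xi_k|^i\le\frac{i!}2\sigma^2v^{i-2}$ for all integers $i\ge2$. Then $|\sum_k(\xi_k-\IE\xi_k)|\le\sqrt{2\sigma^2x}+vx$ with probability at least $1-2e^{-x}$.
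\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem_norms}]
Fix $s<S$ and $j$ with $2^{j\kappa}\le T_s$, and let $\ell=2^{-j}$. Let $Q$ be a dyadic cube of side $\ell$ with lower corner $x_Q$. Let $u$ be $\Ii_Q$ times a monomial of degree at most $2\lfloor\beta\rfloor$ in $(x-x_Q)/\ell$, so that $0\le u\le\Ii_Q$. Put
\[
 \xi_k:=\int_{(k,k+1]\cap I_s}u(Z_t)\,dt.
\]
At most $3T_s$ indices $k$ contribute. By Assumption \ref{ass_dep}(ii), the moment condition of Bernstein's inequality holds with $v=C\ell^{D-\kappa}$ and $\sigma^2=6CT_s\ell^Dv$.

Let $q:=\lceil C_2\log T\rceil$ and sort the $\xi_k$ by the residue of $k$ modulo $q$. In each class, apply Berbee's lemma and then Bernstein's inequality with $x=q$. Outside an event of probability at most $2qe^{-q}+3T\beta^{mix}(q-1)$,
\begin{equation}\label{cube_bound}
 \Big|\frac1{T_s}\int_{I_s}u(Z_t)\,dt-\int u\mu_h\Big|\le\frac{q}{T_s}\big(\sqrt{2\sigma^2q}+vq\big)\lesssim q^2\ell^D\sqrt{\frac{2^{j\kappa}}{T_s}}.
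\end{equation}
There are $O(T^{D/\kappa}\log T)$ choices of $(s,j,Q,u)$. For $C_2$ large, \eqref{cube_bound} therefore holds for all of them with probability tending to one, uniformly in $h$.

Let $g\in V_j$. On $Q$, the function $|g|^2$ is a linear combination of the functions $u$. Norms on a space of polynomials of bounded degree are equivalent, and $\mu$ is bounded below on $A$. So the absolute values of the coefficients sum to at most $C\ell^{-D}\int_Q|g|^2\mu$. Summing \eqref{cube_bound} over $u$ and $Q$ gives
\[
 \Big|\frac1{T_s}\int_{I_s}|g(Z_t)|^2dt-\int|g|^2\mu_h\Big|\lesssim(\log T)^2\sqrt{\frac{2^{j\kappa}}{T_s}}\;\|g\|^2.
\]
Together with $|\int|g|^2\mu_h-\|g\|^2|\le\eta_T\|g\|^2$, this is \eqref{norm_comparison}.
\end{proof}

\subsection{Verification of the assumptions}

We need Harris' theorem with the explicit constants of \cite{hm}. Let a Markov kernel $P$ and a function $F\ge0$ satisfy $PF\le\gamma F+C_0$ with $\gamma<1$. Suppose that $P(x,\cdot)\ge\theta\nu_0$ on $\{F\le R\}$ for a probability measure $\nu_0$, some $\theta>0$ and some $R>2C_0/(1-\gamma)$. Then $P$ has a unique invariant law $\pi$, it satisfies $\int F\,d\pi\le C_0/(1-\gamma)$, and
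\[
 \|P^n(x,\cdot)-\pi\|_\TV\le C(1+F(x))e^{-n/C},
\]
where $C$ depends only on $\gamma,C_0,R,\theta$.

\begin{proof}[Proof of Lemma \ref{lem_special}(1)]
The drifts $b=b_0+h$ satisfy \eqref{drift_cond} with a common constant. Let $\mathcal L=\frac12\sum_i\partial_i^2+b\cdot\nabla$ be the generator and $P_t^h$ the semigroup. Formula \eqref{likelihood} is Girsanov's theorem, and Assumption \ref{ass_design}(ii) holds by the definition of $\sH_T$.

\emph{Mixing.} For $F(x)=|x|^2$ we have $\mathcal LF\le C-cF$, which gives the drift condition for $P_1^h$. Let $\phi$ be the standard normal density. By Girsanov's theorem and Jensen's inequality, the density of $P_1^h(x,\cdot)$ at almost every $y$ is at least
\[
 \phi(y-x)\exp\Big(\IE^{x\to y}\int_0^1\Big\{b(X_t)\cdot\frac{y-X_t}{1-t}-\frac12|b(X_t)|^2\Big\}dt\Big),
\]
where $X$ is a Brownian bridge from $x$ to $y$ under $\IE^{x\to y}$. For $x,y$ in a fixed ball, $\IE^{x\to y}|b(X_t)|^2\le C$ and $\IE^{x\to y}|y-X_t|^2\le C(1-t)$. So the density is bounded below there, uniformly in $h$. Harris' theorem yields the invariant law and
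\[
 \beta^{mix}(t)\le\int\|P_t^h(x,\cdot)-\mu_h\|_\TV\,\mu_h(x)\,dx\le Ce^{-t/C}.
\]

\emph{Initial law.} By Pinsker's inequality on path space and Harris' theorem, for every $t>0$,
\[
 \tfrac12\IE_0|w_h-1|\le\|\mu P_t^0-\mu P_t^h\|_\TV+\|\mu P_t^h-\mu_h\|_\TV\le\eps_T\sqrt t+Ce^{-t/C}.
\]
The choice $t=1/\eps_T$ completes the verification of Assumption \ref{ass_design}(i).

\emph{Occupation times.} Put $v:=\sup_{x\in Q}\IE_x\int_0^1\Ii_Q(X_t)dt$. Ordering the integration variables and using the Markov property, we get
\[
 \IE_h\Big(\int_0^1\Ii_Q(X_t)\,dt\Big)^i\le i!\,v^{i-1}\int_Q\mu_h\le i!\,C\ell^dv^{i-1}.
\]
It remains to show that $v\lesssim\ell^{d-\kappa}$, and we may assume that $\ell$ is small. Let $z$ be the centre of $Q$ and $\varrho(x):=(|x-z|^2+\ell^2)^{1/2}$. Take $p=-1/2$ if $d\ge3$ and $p=2-d+\kappa$ if $d\le2$. In both cases $2-d<p<2$ and $p\ne0$. The function $u:=\varrho^p/p$ satisfies
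\[
 \nabla u=\varrho^{p-2}(x-z),\qquad\sum_i\partial_i^2u=\varrho^{p-2}\Big(d+(p-2)\frac{|x-z|^2}{\varrho^2}\Big)\ge(d+p-2)\varrho^{p-2}.
\]
Hence $\mathcal Lu\ge\varrho^{p-2}\{(d+p-2)/2-|b|\varrho\}$, where $|b|\le C(1+\varrho)$. For a small constant $\varrho_0$, this is at least $c\varrho^{p-2}$ on $\{\varrho\le\varrho_0\}$ and at least $-C(1+\varrho^2)$ elsewhere. Therefore
\[
 \mathcal Lu\ge c\,\ell^{p-2}\Ii_Q-C(1+\varrho^2).
\]
For $x\in Q$ we have $\sup_{t\le1}\IE_x\varrho(X_t)^2\le C$. It\^o's formula gives
\[
 c\,\ell^{p-2}\,\IE_x\int_0^1\Ii_Q(X_t)\,dt\le\IE_xu(X_1)-u(x)+C\lesssim1+\ell^p.
\]
So $v\lesssim\ell^{2-p}+\ell^2$. This is of order $\ell^2$ if $d\ge3$ and of order $\ell^{d-\kappa}$ if $d\le2$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_special}(2)]
The $r$-step transition density $k_h(z,z')$ of $(\IX_i)$ is a product of $r$ standard normal densities, evaluated at the blocks of $z'$ shifted by values of $f_0+h$. Since $\|f_0+h\|_\infty\le M+1$, we have $k_*(z')\le k_h(z,z')\le1$ for a continuous function $k_*>0$ which does not depend on $h$. With $\theta:=\int k_*$, the $r$-step kernel contracts total variation by the factor $1-\theta$. This gives a unique invariant density with $k_*\le\mu_h\le1$, as well as Assumption \ref{ass_dep}(i).

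Changing one factor at a time shows that $|k_h-k_0|\lesssim\eps_T$ and $\sup_z\int|k_h-k_0|(z,z')\,dz'\lesssim\eps_T$. By invariance and contraction,
\[
 \int|\mu_h-\mu|\le(1-\theta)\int|\mu_h-\mu|+C\eps_T,
\]
so that $\IE_0|w_h-1|=\int|\mu_h-\mu|\lesssim\eps_T$. Using invariance once more,
\[
 \|\mu_h-\mu\|_\infty\le\int|\mu_h-\mu|+\|k_h-k_0\|_\infty\lesssim\eps_T.
\]
As $\mu$ is bounded below on $A$, Assumption \ref{ass_design} holds with $\eta_T=C\eps_T$. Finally, the occupation time in Assumption \ref{ass_dep}(ii) equals $\Ii_Q(\IX_k)$. All its moments are at most $\ell^D$, which gives $\kappa=D$.
\end{proof}

\end{document}
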